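\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\simq}{\sim_{\QQ}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\blct}{blct}

\title{Basis log canonical thresholds, restriction to the boundary,\\
and asymptotically log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cheltsov--Rubinstein--Zhang that the
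asymptotically log del Pezzo surfaces $\mathrm{(I.9B.m)}$, $m\ge7$, are uniformly
log K-stable for small cone angles. The proof rests on one count of vanishing
orders on the boundary curve, which is a projective line. It uses no volume
functions or Zariski decompositions, and it applies to every rational angle
parameter for which the pair is log Fano. In an appendix we add a second count and
recover all the remaining uniformly stable members of the family, which were found
by Fujita.
\end{abstract}

\section{Introduction}

\subsection{Estimating basis log canonical thresholds}

Uniform K-stability of a log Fano pair is detected by a single number, the basis
log canonical threshold (blct), or delta invariant, of Fujita--Odaka \cite{FO,BJ}.
To bound it from below one must control the singularities of the average of the
divisors in an arbitrary basis of a large linear system.

On surfaces this was first done by Park--Won \cite{PW}, through computations on
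$\PP^2$, and by Cheltsov--Rubinstein--Zhang \cite{CRZ}, through volume integrals and
local intersection inequalities. Abban--Zhuang \cite{AZ} later observed that it is
enough to test bases compatible with a chosen divisor, to which one can then apply
inversion of adjunction. In the usual form of their method on a surface, one
chooses a curve through or over each point and computes the Zariski decompositions
that it determines. We show that for the surfaces of \cite{CRZ} one curve, the
boundary, controls all points at once, including those that do not lie on it.

\subsection{The Calabi problem for asymptotically log del Pezzo surfaces}

Let $C$ be a smooth irreducible curve on a smooth complex projective surface $S$.
Cheltsov--Rubinstein \cite{CR} call $(S,C)$ \emph{asymptotically log del Pezzo} when
$-K_S-(1-\beta)C$ is ample for all small $\beta>0$. They classified these pairs, and
conjectured that K\"ahler--Einstein edge metrics of small angle $2\pi\beta$ along $C$
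exist exactly when $(K_S+C)^2=0$. This condition is necessary \cite{CR2,Fujita16}.
Its sufficiency was proved in \cite{JMR,CR} outside the following family.

\begin{definition}
\label{def:family}
Let $\overline C\subset\PP^1\times\PP^1$ be a smooth curve of bi-degree $(2,1)$.
Choose $m\ge1$ points of $\overline C$ lying on distinct curves of bi-degree $(0,1)$.
Let $S$ be the blow-up of these points, and let $C$ be the proper transform of
$\overline C$. Then $(S,C)$ is said to be of type $\mathrm{(I.9B.m)}$.
\end{definition}

The main result of \cite{CRZ}, Theorem 1.3 there, is that $(S,(1-\beta)C)$ is
uniformly log K-stable when $m\ge7$ and $\beta$ is small. The pair then carries a
K\"ahler--Einstein edge metric (see \cite{TW}). We know of two proofs.
\begin{itemize}
\item The original proof establishes a new local intersection inequality, estimates
volume integrals for three kinds of curves, and then examines six kinds of points,
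two of which require further blow-ups. It bounds the blct from below by
$1+\beta/100$ for small $\beta$.
\item Fujita \cite{Fujita22} computes the blct exactly, for all $m\ge1$ and
$\beta<1/(7m)$, by a case-by-case study of plt-type divisors over $S$ and of their
volume functions.
\end{itemize}
Fujita's computation settled the cases left open by Fujita--Liu--S\"u\ss--Zhang--Zhuang
\cite{FLSZZ}, who had found counterexamples to the conjecture with $m=1,2$.

\subsection{Main result}

As in \cite{CRZ,Fujita22}, boundaries are $\QQ$-divisors, so $\beta$ is rational
throughout. We prove \cite[Theorem 1.3]{CRZ} in the following effective form.

\begin{theorem}
\label{main}
Let $(S,C)$ be of type $\mathrm{(I.9B.m)}$ with $m\ge7$, and let
$0<\beta<\frac2{m-4}$. Then
$$
\blct_\infty\big(S,(1-\beta)C\big)\ge\frac{6}{6-\beta}>1.
$$
In particular, $(S,(1-\beta)C)$ is uniformly log K-stable.
\end{theorem}

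This is the whole range of $\beta$ in which $-K_S-(1-\beta)C$ is ample.

The idea is as follows. Write a basis divisor compatible with $C$ as $aC+\Omega$.
A basis of the polynomials of degree at most $e$ vanishes at a given point to average
order at most $e/2$. As $C\cong\PP^1$, it follows that no point of $C$ carries more than
half of the intersection number $C.\Omega$, and that number is less than $2$ because
$C^2<0$. This gives log canonicity along $C$. Now $S$ is a conic bundle, and every
component of every fiber meets $C$. So the same inequality bounds the coefficients of
these components in $\Omega$, and this gives log canonicity away from $C$. The two
points where $C$ ramifies over the base need separate treatment in both earlier
proofs, but not here.

The reduction to compatible bases, followed by restriction to a divisor, is due to
Abban--Zhuang \cite{AZ}, and Section \ref{sec:vanishing} works out an instance of their
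refinement by hand. The use of inversion of adjunction on a fiber component at points
outside $C$ comes from \cite[\S5]{CRZ}. What we add is the inequality
\eqref{eq:half}, and the observation that it makes all other vanishing order
estimates unnecessary. Beyond textbook facts about surfaces, the only result used
without proof is the criterion in Theorem \ref{thm:criterion}, which is also the
starting point of \cite{CRZ}.

Section \ref{sec:prelim} recalls this criterion and proves two standard lemmas.
Theorem \ref{main} is proved in Sections \ref{sec:vanishing}--\ref{sec:blct}. The
appendix, which is not needed for Theorem \ref{main}, deals with $m\le6$.

\section{Preliminaries}
\label{sec:prelim}

In this section $S$ is any smooth complex projective surface.

\subsection{Log pairs}

A \emph{divisor over $S$} is a prime divisor $E$ on a smooth surface $Y$ with a
projective birational morphism $\pi\colon Y\to S$. For $\QQ$-divisors $\Delta$ and $D$
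on $S$, set
$$
A_\Delta(E):=1+\ord_E\big(K_Y-\pi^\star(K_S+\Delta)\big),\qquad
\ord_ED:=\ord_E\pi^\star D,
$$
so that $A_{\Delta+D}(E)=A_\Delta(E)-\ord_ED$. The pair $(S,\Delta)$ is \emph{log
canonical} (lc) at $p$ if $A_\Delta(E)\ge0$ whenever $p\in\pi(E)$. It is \emph{klt} if
$A_\Delta(E)>0$ for all $E$.

We write $(Z.\Omega)_p$ for the local intersection number at $p$. The next lemma is
the classical inversion of adjunction on a surface (cf.\ \cite[Theorem 5.50]{KM}).

\begin{lemma}
\label{lem:ioa}
Let $p$ be a smooth point of an irreducible curve $Z\subset S$, let $a\in[0,1]\cap\QQ$,
and let $\Omega$ be an effective $\QQ$-divisor with $Z\not\subset\supp\Omega$. If
$(Z.\Omega)_p\le1$, then $(S,aZ+\Omega)$ is lc at $p$.
\end{lemma}

\begin{proof}
We may take $a=1$. Since $\nu:=\mult_p\Omega\le(Z.\Omega)_p\le1$, every curve through $p$
has coefficient at most $1$ in $Z+\Omega$. Blow up $p$, with exceptional curve $G$. Then
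$K_S+Z+\Omega$ pulls back to $K_{\tilde S}+\tilde Z+\tilde\Omega+\nu G$. At
$q=\tilde Z\cap G$ we have $(\tilde Z.(\tilde\Omega+\nu G))_q=(Z.\Omega)_p\le1$, and at any
other $q\in G$ we have $(G.\tilde\Omega)_q\le\nu\le1$. So the hypothesis holds again near
each point of $G$, with $\tilde Z$ or $G$ in place of $Z$. We conclude by induction on
the number of point blow-ups needed to extract a given divisor over $p$.
\end{proof}

\subsection{The basis log canonical threshold}

Let $(S,\Delta)$ be klt, with $\Delta$ effective and $L:=-K_S-\Delta$ ample. We only
consider positive integers $k$ for which $kL$ is integral and $d_k:=h^0(S,kL)>0$.

\begin{definition}
The {\rm $k$-basis divisor} of a basis $s_1,\ldots,s_{d_k}$ of $H^0(S,kL)$ is
$D=\frac1{kd_k}\sum_{l}(s_l)$. Let $\blct_k(S,\Delta)$ be the supremum of those $\lambda$
for which $(S,\Delta+\lambda D)$ is lc for all $k$-basis divisors $D$, and set
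$\blct_\infty(S,\Delta):=\limsup_k\blct_k(S,\Delta)$.
\end{definition}

The following criterion comes from \cite{FO,Fujita19,BJ}; see \cite[\S4]{CP} for its
formulation for pairs.

\begin{theorem}
\label{thm:criterion}
If $\blct_\infty(S,\Delta)>1$, then $(S,\Delta)$ is uniformly log K-stable.
\end{theorem}

\subsection{Compatible bases}

Let $B$ be a nonzero effective divisor on $S$. For $i\ge0$, let
$V^i\cong H^0(S,kL-iB)$ be the space of sections of $kL$ that vanish on $iB$. The
\emph{level} of a nonzero section is the largest $i$ such that it lies in $V^i$. A basis,
or its basis divisor, is \emph{compatible with $B$} if for each $i$ its members of level
$i$ give a basis of $V^i/V^{i+1}$. The next lemma is the observation of
Abban--Zhuang \cite[\S1.1]{AZ}.

\begin{lemma}
\label{lem:exchange}
For any $k$-basis divisor $D$ and any divisor $E$ over $S$, there is a $k$-basis divisor
$D'$ compatible with $B$ such that $\ord_ED\le\ord_ED'$.
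\end{lemma}

\begin{proof}
Suppose that a nontrivial linear combination $s$ of the members of level $i$ lies in
$V^{i+1}$. Among the members occurring in $s$, take one with the least order along $E$,
and replace it by $s$. The result is a basis, $\ord_ED$ has not decreased, and the sum of
the levels has increased. Levels are bounded, so this process stops. Then for each $i$
the members of level $i$ are independent in $V^i/V^{i+1}$. They span it, because
$\sum_i\dim V^i/V^{i+1}=d_k$.
\end{proof}

\section{Vanishing order estimates on the boundary}
\label{sec:vanishing}

From now on $(S,C)$ is of type $\mathrm{(I.9B.m)}$, and
$$
n:=m-4.
$$
In this section $m\ge1$ is arbitrary. The curves of bi-degree $(0,1)$ define a conic
bundle $f\colon S\to\PP^1$. Let $F$ be the class of a fiber. Definition \ref{def:family}
gives
$$
C\cong\PP^1,\qquad -K_S\sim F+C,\qquad F^2=0,\qquad F.C=2,\qquad C^2=-n.
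$$
A fiber is either smooth or a union of two $(-1)$-curves crossing transversally. Each
component $Z$ of a fiber is smooth, and
\begin{equation}
\label{eq:fibers}
(Z^2,\,Z.C)=(0,2)\quad\text{or}\quad(-1,1).
\end{equation}

Fix $\beta\in(0,1)$ with $n\beta<2$, and set
$$
L:=-K_S-(1-\beta)C\simq F+\beta C.
$$
Then $L.C=2-n\beta>0$, and $L$ is positive on all other curves by \eqref{eq:fibers}.
Hence $L^2>0$ too, and $L$ is ample.

Let $k$ be a positive integer with $k\beta$ an integer. For $0\le j\le k\beta$, the divisor
$kF+jC$ has degree $e_j:=2k-nj>0$ on $C$. Let
$$
W_j\subset H^0(\PP^1,\cO(e_j))
$$
be the image of $H^0(S,kF+jC)$ under restriction to $C$, and let $w_j:=\dim W_j$.

\begin{lemma}
\label{lem:W}
We have $w_0=k+1$, and $w_j=e_j+1$ for $j\ge1$. For every $j$, the vanishing orders of
the members of any basis of $W_j$ at any point $q\in C$ add up to at most $w_je_j/2$.
\end{lemma}

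\begin{proof}
Since $kF$ is the pull-back of $\cO_{\PP^1\times\PP^1}(0,k)$, we have
$H^0(S,kF)=f^\star H^0(\PP^1,\cO(k))$ and $H^1(S,kF)=0$. In particular $w_0=k+1$. The
exact sequences
$$
0\to\cO_S(kF+(j-1)C)\to\cO_S(kF+jC)\to\cO_{\PP^1}(e_j)\to0
$$
show, by induction on $j\ge1$, that $W_j=H^0(\PP^1,\cO(e_j))$ and $H^1(S,kF+jC)=0$.

For $j\ge1$, the orders at $q$ of the nonzero elements of $W_j$ are thus
$0,1,\ldots,e_j$. For $j=0$ they are $0,r,\ldots,kr$, where $r\le2$ is the ramification
index of $f|_C$ at $q$. In both cases these are $w_j$ distinct numbers, with average at
most $e_j/2$. The elements whose order exceeds the $l$th of these numbers form a subspace
of codimension $l$. So the $l$th smallest order in a basis is at most the $l$th number,
and we sum over $l$.
\end{proof}

\begin{prop}
\label{prop:half}
Set $b_k:=\frac1{kd_k}\sum_{j=0}^{k\beta}jw_j$. Every $k$-basis divisor compatible with $C$
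has the form
$$
D=(\beta-b_k)C+\Omega,
$$
where $\Omega\simq F+b_kC$ is effective, $C\not\subset\supp\Omega$, and
\begin{equation}
\label{eq:half}
(C.\Omega)_q\le\frac12\,C.\Omega=1-\frac{nb_k}2\qquad\text{for all }q\in C.
\end{equation}
For large $k$ we have $b_k>\beta/3$, and also $b_k<\beta/2$ if $n>0$.
\end{prop}

\begin{proof}
As $F$ is nef and $(kF-C).F<0$, we have $H^0(S,kF-C)=0$. So the graded pieces of the
filtration defined by $C$ are $V^{k\beta-j}/V^{k\beta-j+1}\cong W_j$ for $0\le j\le k\beta$,
and $d_k=\sum_jw_j$. For each $j$, a compatible basis has $w_j$ members $s$ with
$$
(s)=(k\beta-j)C+R_s,\qquad R_s\in|kF+jC|,\qquad C\not\subset\supp R_s,
$$
and the corresponding divisors $R_s|_C$ are cut out by a basis of $W_j$. Put
$\Omega:=\frac1{kd_k}\sum_sR_s$, summing over the whole basis. Then $D$ has the stated
form, and Lemma \ref{lem:W} gives
$$
(C.\Omega)_q\le\frac1{kd_k}\sum_j\frac{w_je_j}2=\frac12\,C.\Omega.
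$$
Finally, the values of $w_j$ make $b_k$ a ratio of Riemann sums:
\begin{equation}
\label{eq:limit}
\lim_kb_k=\frac{\int_0^\beta u(2-nu)\,du}{\int_0^\beta(2-nu)\,du}
=\beta\cdot\frac{6-2n\beta}{12-3n\beta}.
\end{equation}
This exceeds $\beta/3$ because $n\beta<2$, and it is less than $\beta/2$ if $n>0$.
\end{proof}

\section{Basis log canonical thresholds}
\label{sec:blct}

We now prove Theorem \ref{main}. Thus $n\ge3$ and $\beta<2/n\le2/3$. Set
$$
\mu:=1-\frac\beta6>\frac23,
$$
and take $k$ so large that $\beta/3<b_k<\beta/2$. Let $D=(\beta-b_k)C+\Omega$ be a $k$-basis
divisor compatible with $C$. By \eqref{eq:half},
\begin{equation}
\label{eq:key}
(C.\Omega)_q\le1-\frac{3b_k}2\le\mu-b_k\qquad\text{for all }q\in C.
\end{equation}
We show that the pair
\begin{equation}
\label{eq:pair}
\big(S,(1-\beta)C+\mu^{-1}D\big)
\end{equation}
is lc.

\begin{claim}
\label{claim:on}
The pair \eqref{eq:pair} is lc at every point $p\in C$.
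\end{claim}

\begin{proof}
Since $\beta-b_k<2\beta/3<\mu\beta$, the coefficient $1-\beta+\mu^{-1}(\beta-b_k)$ of $C$ is
less than $1$. By \eqref{eq:key}, $(C.\mu^{-1}\Omega)_p\le1$. Apply Lemma \ref{lem:ioa}
to $C$.
\end{proof}

\begin{claim}
\label{claim:off}
The pair \eqref{eq:pair} is lc at every point $p\notin C$.
\end{claim}

\begin{proof}
Let $Z$ be a component of a fiber with $p\in Z$, and write $\Omega=cZ+\Omega'$ with
$Z\not\subset\supp\Omega'$. By \eqref{eq:fibers} there is a point $q\in Z\cap C$, so
\eqref{eq:key} gives
$$
c\le(C.\Omega)_q\le\mu-b_k.
$$
Since $\Omega\simq F+b_kC$, we get from \eqref{eq:fibers} that
$$
(Z.\Omega')_p\le Z.\Omega'=b_k\,Z.C-c\,Z^2=
\begin{cases}
2b_k&\text{if }Z^2=0,\\
b_k+c&\text{if }Z^2=-1.
\end{cases}
$$
Both values are at most $\mu$, the first because $2b_k<\beta<2/3$. Near $p$ the boundary
of \eqref{eq:pair} is $\mu^{-1}cZ+\mu^{-1}\Omega'$. Apply Lemma \ref{lem:ioa} to $Z$.
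\end{proof}

Claims \ref{claim:on} and \ref{claim:off} say that $\ord_ED\le\mu A_{(1-\beta)C}(E)$ for
every divisor $E$ over $S$ and every $k$-basis divisor $D$ compatible with $C$. By Lemma
\ref{lem:exchange}, the same holds for every $k$-basis divisor. Hence
$\blct_k(S,(1-\beta)C)\ge\mu^{-1}=6/(6-\beta)$ for all large $k$. Together with Theorem
\ref{thm:criterion}, this proves Theorem \ref{main}. \qed

\appendix
\section*{Appendix: fewer than seven blow-ups}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

Call a point of $\overline C$ \emph{special} if $\overline C$ is tangent there to a curve of
bi-degree $(0,1)$. If $m\le2$ and a special point is blown up, then $(S,(1-\beta)C)$ is not
uniformly log K-stable \cite[\S2]{FLSZZ}. Fujita's formulas \cite[Theorem 1.3]{Fujita22}
show that in all other cases it is uniformly log K-stable for small $\beta$. We give a
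short proof of this consequence of his formulas, though not of the formulas themselves.

\begin{theorem}
\label{thm:all}
Let $(S,C)$ be of type $\mathrm{(I.9B.m)}$. Suppose that $m\ge3$, or that no special point
is blown up. If $0<\beta<1/200$ and $(m-4)\beta<2$, then
$\blct_\infty(S,(1-\beta)C)\ge33/(33-\beta)>1$.
\end{theorem}

We keep the notation of Section \ref{sec:vanishing}. The extra ingredient is a count
along a fiber.

\begin{lemma}
\label{lem:fiber}
Let $\Phi$ be a fiber of $f$. Every $k$-basis divisor compatible with $\Phi$ has the form
$c\Phi+\Omega$, where $0\le c\le(1+\beta)/2$, the divisor $\Omega$ is effective, and
$\mult_p\Omega\le3\beta$ for all $p\in\Phi$.
\end{lemma}

\begin{proof}
For a member $s$ of level $i$, write $(s)=i\Phi+R_s$. Set $\Omega:=\frac1{kd_k}\sum_sR_s$,
so that $kc$ is the average level. The number $u_i$ of members of level $i$ is the
dimension of the restriction of $H^0(S,kL-iF)$ to $\Phi$. Multiplication by the equation of
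another fiber shows that $u_{i+1}\le u_i$. The pull-back $H$ of a curve of bi-degree $(1,0)$
is nef and $(kL-iF).H=k(1+\beta)-i$, so $u_i=0$ for $i>k(1+\beta)$. These two facts give
$c\le(1+\beta)/2$.

Since $R_s$ does not contain $\Phi$, we can write $R_s=hZ+R'$, where $Z$ is a component of
$\Phi$ and $R'$ contains no component of $\Phi$. If $h>0$, then $\Phi=Z+Z'$ is reducible and
$h\le R_s.Z'=k\beta$. Also $\mult_pR'\le R'.\Phi=2k\beta$. Thus $\mult_pR_s\le3k\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $t:=2$ if no special point is blown up, and $t:=1$ otherwise. The hypothesis gives
$n/2\ge1/2-t$. For every fiber $\Phi$, the pair $(S,(1-1/t)C+\Phi)$ is lc. Indeed, $\Phi$ has
normal crossings; and if $t=2$, then $\Phi$ is smooth at each $p\in\Phi\cap C$ and
$(\Phi.\frac12C)_p\le1$, so Lemma \ref{lem:ioa} applies there.

Take $k$ so large that $b_k>\beta/3$. Let $D$ be any $k$-basis divisor, let $E$ be a divisor
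over $S$, and set
$$
x:=A_C(E)\ge0,\qquad y:=\ord_EC\ge0,\qquad A:=A_{(1-\beta)C}(E)=x+\beta y.
$$
We must show that $\ord_ED\le(1-\beta/33)A$. Let $\rho:=t-1/4$, so that $\rho\le7/4$ and
$\rho/t\le7/8$.

First, suppose that $y\le\rho x$. Choose a point $p$ in the image of $E$, and let $\Phi$ be
the fiber through $p$. By Lemma \ref{lem:exchange} we may assume that $D=c\Phi+\Omega$ is as
in Lemma \ref{lem:fiber}. The first paragraph gives $\ord_E\Phi\le x+y/t$. Lemma
\ref{lem:ioa}, applied to a general smooth curve through $p$, shows that
$(S,\frac1{3\beta}\Omega)$ is lc at $p$, so $\ord_E\Omega\le3\beta(x+y)$. Therefore
$$
\ord_ED\le\frac12\Big(x+\frac yt\Big)+4\beta(x+y)
\le\Big(\frac{15}{16}+11\beta\Big)x\le\Big(1-\frac\beta{33}\Big)A.
$$

Second, suppose that $y>\rho x$. Then $y>0$, so the image of $E$ lies in $C$. By Lemma
\ref{lem:exchange} we may assume that $D=(\beta-b_k)C+\Omega$ is as in Proposition
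\ref{prop:half}. The number $1-nb_k/2$ is positive, as $b_k\le\beta$. By \eqref{eq:half} and
Lemma \ref{lem:ioa}, the pair $(S,C+(1-nb_k/2)^{-1}\Omega)$ is lc along $C$. Hence
$\ord_E\Omega\le(1-nb_k/2)x$, that is,
\begin{equation}
\label{eq:sharp}
\ord_ED\le A-b_k\Big(y+\frac n2x\Big).
\end{equation}
Since $x+y=(y-\rho x)+(1+\rho)x$ and $1+\rho\le11/4$, we have
$$
y+\frac n2x\ge(y-\rho x)+\frac x4\ge\frac{x+y}{11}\ge\frac A{11}.
$$
As $b_k>\beta/3$, this completes the proof.
\end{proof}

\begin{remark}
Put $(x,y)=(1,t)$ in \eqref{eq:sharp} and let $k\to\infty$, using \eqref{eq:limit}. The ratio
of $A$ to the right-hand side becomes exactly the value of the blct found in
\cite[Theorem 1.3]{Fujita22}, in both of the cases $t=1,2$. This provides an independent
check on \eqref{eq:half} and \eqref{eq:limit}.
\end{remark}

\end{document}
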